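\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Independent arithmetic progressions without a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Conlon, Fox, and Sudakov proved that a graph on $[n]$ in which every $k$-term arithmetic progression spans an edge has at least $\varepsilon n^2/(k^2 \log k)$ edges, where $n \geq k \geq 2$ and $\varepsilon>0$ is an absolute constant. We give a short proof, with $\varepsilon = 1/100$, which uses no number theory beyond unique factorization.
\end{abstract}

Tur\'an's theorem \cite{Tu} determines how many edges a graph on $[n]=\{1,\ldots,n\}$ must have if every set of $k$ vertices spans an edge. Conlon, Fox, and Sudakov \cite{CFS19,CFS20} studied what happens when this is required only of the $k$-term arithmetic progressions. Calling a progression {\it independent} if it spans no edge, they showed that there is a constant $\varepsilon>0$ such that having fewer than $\varepsilon n^2/(k^2\log k)$ edges forces an independent $k$-term progression. By a recent construction of Geneson \cite{G26}, the logarithm cannot be replaced by any function which is $o(\log k)$.

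The difficulty is that one edge may lie in progressions with many different common differences. The proof in \cite{CFS19,CFS20} avoids this by restricting the differences, in two ways. For large $n$, it uses the integers with no prime factor up to $k$, which are counted by Buchstab's asymptotic formula. For small $n$, it uses the primes, which are counted by Chebyshev's bound. In this note, we keep all the differences and give them weights. One double count then covers all sizes of $n$, and neither estimate is needed.

Throughout, logarithms are natural and $d$ and $x$ denote positive integers. Our weight is Jordan's totient function $J_s$ with a small real exponent $s>0$. This is the multiplicative function whose value at each prime power $p^a>1$ is $p^{as}-p^{(a-1)s}$. It is positive, and it satisfies
\begin{equation}\label{eq:divisor}
\sum_{d \mid x} J_s(d) = x^s,
\end{equation}
since both sides are multiplicative in $x$ and the sum telescopes when $x$ is a prime power. We first bound the total weight from below.

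\begin{lemma}\label{lem:weight}
If $0<s\leq 1$ and $N$ is a positive integer, then
$$\sum_{d \leq 2N} J_s(d) \geq (2^s-1)N^{1+s}.$$
\end{lemma}

\begin{proof}
Summing (\ref{eq:divisor}) gives $\sum_{x \leq M} x^s=\sum_d J_s(d)\lfloor M/d\rfloor$ for every $M$. We use this with $M=2N$ and $M=N$. As $\lfloor 2y \rfloor - 2\lfloor y \rfloor \leq 1$ for all real $y$,
$$\sum_{d \leq 2N} J_s(d) \geq \sum_{d \leq 2N} J_s(d)\left(\left\lfloor \frac{2N}{d}\right\rfloor-2\left\lfloor \frac{N}{d}\right\rfloor\right) = \sum_{x=1}^{N}\big((N+x)^s-x^s\big).$$
By the concavity of $y \mapsto y^s$, each of the $N$ terms on the right is at least the last one, which is $(2^s-1)N^s$.
\end{proof}

The theorem now follows by summing the $s$th powers of the lengths of the edges. The condition $n \geq k \geq 2$ is implicit in \cite{CFS19,CFS20}, since otherwise either $[n]$ has no $k$-term progression or $\log k=0$.

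\begin{theorem}\label{thm:main}
Let $n \geq k \geq 2$. If a graph $G$ on $[n]$ has fewer than $\frac{n^2}{100 k^2 \log k}$ edges, then some $k$-term arithmetic progression in $[n]$ is independent.
\end{theorem}

\begin{proof}
We may assume that $n \geq 2k$, as otherwise $G$ has no edges. Put $N=\lfloor n/(2k) \rfloor \geq n/(4k)$ and $s=1/\log (4k)<1$. Suppose that every $k$-term progression in $[n]$ spans an edge, and let $e_d$ be the number of edges $uv$ for which $d$ divides $u-v$.

If $d \leq 2N$, then $kd \leq n$, so $[n]$ contains $\lfloor n/(kd) \rfloor \geq n/(2kd)$ disjoint intervals of $kd$ integers. Each interval splits into $d$ progressions with $k$ terms and difference $d$, and each of these spans an edge. Hence, $e_d \geq n/(2k)$. By (\ref{eq:divisor}) and Lemma~\ref{lem:weight},
$$n^s e(G) \geq \sum_{uv \in E(G)} |u-v|^s = \sum_d J_s(d)\, e_d \geq \frac{n}{2k}\,(2^s-1)N^{1+s}.$$
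Now $(N/n)^s \geq (4k)^{-s}=1/e$ and, since $4k \leq k^3$, we have $2^s-1 \geq s \log 2 \geq \frac{\log 2}{3\log k}$. Dividing by $n^s$ therefore gives
$$e(G) \geq \frac{n}{2k}\cdot\frac{\log 2}{3 \log k}\cdot\frac{n}{4k}\cdot\frac{1}{e} > \frac{n^2}{100k^2\log k},$$
a contradiction.
\end{proof}

The three applications in \cite{CFS19,CFS20} now come with explicit constants. The deductions are those of Conlon, Fox, and Sudakov, and we include them for completeness. The first concerns {\it rainbow} progressions, those in which no two terms share a color. Write $sr(m,k)$ for the least $n$ such that a rainbow $k$-term progression appears whenever $[n]$ is colored with color classes of size at most $m$. Alon, Caro, and Tuza \cite{ACT} showed that $sr(m,k)=O(mk^2\log (mk))$, while Fox, Jungi\'c, and Radoi\v{c}i\'c \cite{FJR} showed that $sr(m,k)=\Omega(mk^2)$ for $m \geq 2$. Theorem~\ref{thm:main} removes $m$ from the logarithm.

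\begin{corollary}\label{cor:subRamsey}
Let $k \geq 2$, $m \geq 1$, and $n \geq 50mk^2\log k$. Then any coloring of $[n]$ with color classes of size at most $m$ has a rainbow $k$-term arithmetic progression. In particular,
$$sr(m,k) \leq \lceil 50mk^2\log k \rceil.$$
\end{corollary}

\begin{proof}
Join each pair of integers of the same color. Every degree is less than $m$, so there are fewer than $nm/2 \leq n^2/(100k^2\log k)$ edges. The independent progression supplied by Theorem~\ref{thm:main} is rainbow.
\end{proof}

The second application concerns the least $t$, denoted $T_k$, such that, for all $m$, any coloring of $[tm]$ with $t$ classes of size $m$ has a rainbow $k$-term progression. Jungi\'c et al.~\cite{JLMNR} placed $T_k$ between constant multiples of $k^2$ and $k^3$ and conjectured that $k^2$ is the right order. Upper bounds of the form $k^{5/2+o(1)}$ and $k^{2+o(1)}$ were found by Geneson \cite{G18} and by Balogh, Linz, and Mattos \cite{BLM}, respectively. Geneson \cite{G26} has since disproved the conjecture by showing that $T_k=\Omega(k^2\log k)$. Thus, the following bound, which is Corollary~\ref{cor:subRamsey} with $n=tm$, is sharp up to the constant.

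\begin{corollary}
For all $k \geq 2$,
$$T_k \leq \lceil 50k^2\log k \rceil.$$
\end{corollary}

The last application is to a set mapping problem of Caro \cite{C87}, who asked how large $n$ must be for every map from $[n]$ to itself without fixed points to send some $k$-term progression into its complement. That $n$ of order $k^2\log k$ suffices was first shown in \cite{ACT}.

\begin{corollary}
If $k \geq 2$, $n>100k^2\log k$, and $\pi:[n] \to [n]$ has no fixed point, then $A \cap \pi(A)=\emptyset$ for some $k$-term arithmetic progression $A \subseteq [n]$.
\end{corollary}

\begin{proof}
Joining each $i$ to $\pi(i)$ creates at most $n<n^2/(100k^2\log k)$ edges, so we may take $A$ to be the progression given by Theorem~\ref{thm:main}.
\end{proof}

\vspace{2mm}
\noindent
{\bf Acknowledgements.} Apart from the constants, Theorem~\ref{thm:main} and its corollaries are due to Conlon, Fox, and Sudakov, as is the plan of comparing edges with progressions sorted by their differences. The contribution of this note is to weight the differences by $J_s$. This function and the identity (\ref{eq:divisor}) are classical (see, for instance, \cite{SW} for real exponents). The proof of Lemma~\ref{lem:weight} adapts the central binomial coefficient form of Chebyshev's argument (see Section 2.2 of \cite{MV} for his method), with $J_s(d)$ and $x^s$ in place of $\Lambda(d)$ and $\log x$. Taking an exponent of order $1/\log k$ is familiar from Rankin's trick \cite{Ra}. Sets containing a multiple of each small $d$, as the set of edge lengths does above, are central to Geneson's construction \cite{G26}. Related weights, obtained from a real power by M\"obius inversion, are used by Jiang \cite{Ji} to build fractional divisor covers for a different problem.

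\end{document}
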